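\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\mCP}{\overline{\mathbb{C}P}{}^{2}}
\newcommand{\ta}{\mathcal{T}^{+}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Spc}{\operatorname{Spin}^{c}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\red}{HF_{\mathrm{red}}}

\begin{document}
\title[Double plumbings without Heegaard diagrams]{Floer homology of double plumbings\\ without Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

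\begin{abstract}
We give a short proof of Horvat's formula for the Heegaard--Floer homology of the boundary of a double plumbing of disk bundles over spheres, including the absolute grading and the action of the first homology. We split off the towers by embedding the plumbing in a connected sum of $S^{1}\times S^{3}$ with projective planes. We find the reduced part by regarding the action of the first homology as a differential.
\end{abstract}
\maketitle

\section{Introduction}

When can two homology classes of a smooth closed 4--manifold be represented by spheres that meet no more often than their intersection number requires? Bounds on the intersections in a configuration of surfaces were found by Gilmer \cite{Gil} and, through Seiberg--Witten theory, by Strle \cite{Str}. For intersection number two, Horvat \cite{Hor} obtained obstructions from the Heegaard--Floer homology of the boundary of a neighborhood of the spheres. The computation of this homology is the main theorem of \cite{Hor}, and our purpose is to give it a short proof.

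Horvat works in a genus three Heegaard diagram, finds the differential class by class, and gets the gradings from a Heegaard triple. The closest earlier work is due to Baldwin \cite{Bal}, who computed $HF^{+}$ of all torus bundles with $b_{1}=1$, a family that includes these boundaries. He views such a bundle as zero surgery on a genus one fibered knot in an L--space, and determines the knot Floer complex with the help of the contact invariant. The absolute gradings are then expressed by correction terms of the L--space, which he evaluates in one distinguished $\Spc$ structure.

We keep the notation of \cite{Hor}. The double plumbing $N_{m,n}$ is a regular neighborhood of two spheres with self-intersections $m$ and $n$ that meet transversally in two positive points. Their homology classes are $s_{1},s_{2}$, and $Y_{m,n}=\partial N_{m,n}$. We write $\fs_{i,j}$ for the restriction to $Y_{m,n}$ of the $\Spc$ structure $\ft_{i,j}$ on $N_{m,n}$ with
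\[
\langle c_{1}(\ft_{i,j}),s_{1}\rangle=2i-m,\qquad \langle c_{1}(\ft_{i,j}),s_{2}\rangle=2j-n .
\]
Floer homology is taken over $\FF=\ZZ_{2}$. The tower $\FF[U,U^{-1}]/U\FF[U]$ with lowest degree $d$ is denoted by $\ta_{(d)}$.

\begin{theorem}[Horvat]\label{main}
Let $m,n\geq 4$ and $Y=Y_{m,n}$, and put
\begin{align*}
d(i,j)&=\frac{m^{2}n+mn^{2}-4mn(i+j+1)+4n(i^{2}+2i)+4m(j^{2}+2j)-16ij}{4(mn-4)},\\
d_{1}(t,i)&=\frac{m^{2}n+mn^{2}-4mni+4ti^{2}-4t}{4(mn-4)}.
\end{align*}
Then
\begin{align*}
HF^{+}(Y,\fs_{m-1,1})&\cong\ta_{(d(m-1,1))}\oplus\ta_{(d(m-1,1)-1)}\oplus\FF_{(d(m-1,1)-1)},\\
HF^{+}(Y,\fs_{i,j})&\cong\ta_{(d(i,j))}\oplus\ta_{(d(i,j)-1)},\\
HF^{+}(Y,\fs_{0,k})&\cong\ta_{(d_{1}(m,k+1))}\oplus\ta_{(d_{1}(m,k+1)-1)},\\
HF^{+}(Y,\fs_{l,0})&\cong\ta_{(d_{1}(n,l+1))}\oplus\ta_{(d_{1}(n,l+1)-1)},
\end{align*}
where $1\leq i\leq m-1$, $1\leq j\leq n-1$, $(i,j)\notin\{(m-1,1),(1,n-1)\}$, $0\leq k\leq n-2$ and $0\leq l\leq m-2$. Every torsion $\Spc$ structure occurs in this list. In each of them, a generator of $H_{1}(Y)/\Tors$ acts with degree $-1$ and carries the first tower isomorphically onto the second.
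\end{theorem}

Our proof uses the formal properties of $HF^{+}$ and three standard examples: $S^{1}\times S^{2}$, its sum with a lens space, and zero surgery on the figure-eight knot. No result of \cite{Hor} or \cite{Bal} is assumed. There are two steps. First, $Y$ separates the two ends of a blow-up of $[0,1]\times S^{1}\times S^{2}$. This makes $HF^{+}(S^{1}\times S^{2})$ a summand of $HF^{+}(Y)$ in each torsion $\Spc$ structure, and gives the towers, their gradings and the action together. Second, the homology of $HF^{+}(Y)$ with respect to the action of $H_{1}(Y)/\Tors$ does not depend on $m$ and $n$. This carries the one remaining generator over from the figure-eight knot.

Both steps have precedents. Splitting off a summand by completing a cobordism to one that induces the identity is the method of Zemke \cite{Zem} and of Daemi--Lidman--Vela-Vick--Wong \cite{DLVW}. Our embedding of $N_{m,n}$ is suggested by the cycles of rational curves on Inoue's surfaces \cite{Ino}. Raising a framing in an exact triangle with one vanishing map is how Ozsv\'ath and Szab\'o treat plumbing trees \cite{OSplumb}. Ai and Peters \cite{AP} pass between torus bundles by triangles whose third term contains a nonseparating sphere and therefore vanishes with twisted coefficients. Our second step is an untwisted version of their argument; for the relation between such spheres and the homology action, see Hedden--Ni \cite{HN} and Alishahi--Lipshitz \cite{AL}.

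Subsection \ref{back} states the results we quote, and Subsection \ref{spin} lists the torsion $\Spc$ structures. The two steps occupy Subsections \ref{towers} and \ref{reduced}, the second of which ends with the proof of Theorem \ref{main}.

\section{Heegaard--Floer homology of the boundary}

\subsection{Background}\label{back}
For a closed connected oriented 3--manifold $M$, let $HF^{+}(M)$ be the sum over all $\Spc$ structures. Let $\red(M)$ be the cokernel of $\pi\colon HF^{\infty}(M)\to HF^{+}(M)$; it equals $HF^{+}(M)/U^{r}HF^{+}(M)$ for large $r$. If $b_{1}(M)=1$, we write $\zeta$ for the action of a generator of $H_{1}(M)/\Tors$. It has degree $-1$, commutes with $U$ and $\pi$, and satisfies $\zeta^{2}=0$ \cite[Proposition 4.17]{OS1}. Put
\[
\HH_{d}=\ta_{(d)}\oplus\ta_{(d-1)},
\]
with $\zeta$ mapping the first tower isomorphically onto the second. We use the following results of Ozsv\'ath and Szab\'o.

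\begin{enumerate}
\item[(A)] \cite[Sections 3, 7 and 8]{OStri} A $\Spc$ cobordism $(W,\fu)$ induces $\FF[U]$--linear maps $F_{W,\fu}$ on $HF^{+}$ and $HF^{\infty}$ that commute with $\pi$. They intertwine the actions of classes on the two ends that agree in $H_{1}(W)/\Tors$. If $\fu$ is torsion on both ends, their degree is
\[
\tfrac14\bigl(c_{1}(\fu)^{2}-2\chi(W)-3\sigma(W)\bigr).
\]
The map on $HF^{\infty}$ is zero if $b_{2}^{+}(W)>0$. The conjugation isomorphisms $J$ commute with $\zeta$ \cite[Theorem 2.4]{OS2}, and $F_{W,\bar\fu}=JF_{W,\fu}J$.

\item[(B)] \cite[Section 3]{OStri} The composite $F_{W_{2},\fu_{2}}F_{W_{1},\fu_{1}}$ is the sum of the maps $F_{W_{1}\cup W_{2},\fu}$ over all $\fu$ restricting to $\fu_{1}$ and $\fu_{2}$. A product cobordism induces the identity. Summing with $\mCP$ does not change a map, provided that $c_{1}$ is $\pm1$ on the exceptional sphere.

\item[(C)] \cite[Theorem 9.12]{OS2}, \cite[Section 3]{OSabs} For a knot $K\subset M$ with framing $\lambda$, there is an exact triangle
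\[
HF^{+}(M)\to HF^{+}(M_{\lambda})\to HF^{+}(M_{\lambda+1})\to HF^{+}(M).
\]
Each map is the sum, finite on each element, of the maps of a 2--handle cobordism over its $\Spc$ structures. The first handle is attached along $(K,\lambda)$, and the second along a $(-1)$--framed meridian of $K$.

\item[(D)] \cite[Theorem 10.1, Theorem 7.1, Proposition 2.5]{OS2} Let $b_{1}(M)=1$. For torsion $\fs$, the group $HF^{\infty}(M,\fs)$ has dimension at most one in each degree. If $M$ is a torus bundle, then $HF^{+}(M,\fs)=0$ for non-torsion $\fs$, and $\dim\red(-M)=\dim\red(M)$.

\item[(E)] \cite[Sections 3 and 6]{OS2}, \cite{OSabs} We have $HF^{+}(S^{1}\times S^{2})\cong\HH_{1/2}$, supported in the torsion $\Spc$ structure. If $L$ is a lens space or $S^{3}$, then $HF^{+}(L\#S^{1}\times S^{2})$ is a direct sum of modules $\HH_{d}$. For the figure-eight knot $4_{1}$, as graded $\FF[U]$--modules,
\[
HF^{+}(S^{3}_{0}(4_{1}))\cong\ta_{(1/2)}\oplus\ta_{(-1/2)}\oplus\FF_{(-1/2)};
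\]
see \cite[Section 8]{OSabs} or \cite[Theorem 1.4]{OSalt}.
\end{enumerate}

\subsection{The torsion $\Spc$ structures}\label{spin}
Call $(m,n)$ \emph{admissible} if $m,n\geq1$ and $mn>4$. We consider only such pairs, and abbreviate $N=N_{m,n}$, $Y=Y_{m,n}$. The manifold $N$ has the homotopy type of $S^{1}\vee S^{2}\vee S^{2}$, and its intersection form $Q=\left(\begin{smallmatrix}m&2\\2&n\end{smallmatrix}\right)$ is positive definite. The exact sequence of $(N,Y)$ shows that $H_{1}(Y)/\Tors\cong H_{1}(N)\cong\ZZ$, and that $H^{2}(N)$ maps onto $\Tors H^{2}(Y)\cong\ZZ^{2}/Q\ZZ^{2}$. So $Y$ has $mn-4$ torsion $\Spc$ structures, namely the $\fs_{i,j}$ with $(i,j)$ taken modulo $Q\ZZ^{2}$.

With $c=(2i-m,2j-n)^{T}$, expanding $c^{T}Q^{-1}c$ gives
\begin{equation}\label{square}
c_{1}(\ft_{i,j})^{2}=c^{T}Q^{-1}c=4d(i,j).
\end{equation}
The class $c_{1}(\ft_{m-1,1})$ is Poincar\'e dual to $s_{1}-s_{2}$. Hence
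\begin{equation}\label{star}
\fs_{*}:=\fs_{m-1,1}=\fs_{1,n-1}\qquad\text{and}\qquad d(m-1,1)=\tfrac14(m+n-4).
\end{equation}

For $m,n\geq4$, let $P$ consist of the pairs $(i,j)$ with $1\leq i\leq m-1$ and $1\leq j\leq n-1$, the pairs $(0,k)$ with $0\leq k\leq n-2$, and the pairs $(l,0)$ with $0\leq l\leq m-2$. The next lemma is also in \cite{Hor}; we include a proof.

\begin{lemma}\label{list}
Let $m,n\geq4$. Every torsion $\Spc$ structure on $Y$ is $\fs_{i,j}$ for some $(i,j)\in P$. The only repetitions are $\fs_{m-1,1}=\fs_{1,n-1}$ and $\fs_{m-2,0}=\fs_{0,n-2}$.
\end{lemma}

\begin{proof}
Choose $(i,j)$ to minimize $d$ in its coset of $Q\ZZ^{2}$. By \eqref{square}, adding $Qv$ to $(i,j)$ changes $d$ by $c^{T}v+v^{T}Qv$. Taking $v=\pm(1,0),\pm(0,1),\pm(1,-1)$ gives
\[
0\leq i\leq m,\qquad 0\leq j\leq n,\qquad 2-n\leq i-j\leq m-2 .
\]
Thus $(i,j)\in P$ unless $i=m$ or $j=n$. In those cases $(0,j-2)$, respectively $(i-2,0)$, lies in $P$ and in the same coset. The two stated repetitions come from $v=(1,-1)$. There are no others, because $P$ has $mn-2$ elements and meets all $mn-4$ cosets.
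\end{proof}

\subsection{The towers and their absolute gradings}\label{towers}

\begin{proposition}\label{split}
Let $m,n\geq4$ and $(i,j)\in P$. There is an isomorphism
\[
HF^{+}(Y,\fs_{i,j})\cong\HH_{d(i,j)}\oplus\red(Y,\fs_{i,j})
\]
that respects the grading and the actions of $U$ and $\zeta$.
\end{proposition}

\begin{proof}
We first embed $N$ in $X=(S^{1}\times S^{3})\#(m+n-2)\CP^{2}$. Take two copies of $\CP^{2}$, each containing two lines. Join the copies by two connected sum necks, placed away from the intersection points, so that one neck sums the first lines and the other sums the second lines. This gives two spheres of square $2$ in $(S^{1}\times S^{3})\#2\CP^{2}$ that meet in two positive points. Sum the first sphere with $m-2$ further copies of the pair $(\CP^{2},\CP^{1})$, and the second with $n-2$ copies. A regular neighborhood of the resulting spheres in $X$ is $N$. In the basis of $H_{2}(X)$ given by the lines,
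\[
s_{1}=e_{1}+e_{2}+f_{1}+\dots+f_{m-2},\qquad s_{2}=e_{1}+e_{2}+g_{1}+\dots+g_{n-2}.
\]

Put $a=1$ if $i,j\geq1$, and $a=0$ otherwise. Then $0\leq i-a\leq m-2$ and $0\leq j-a\leq n-2$. Choose a $\Spc$ structure $\fu$ on $X$ whose Chern class is $+1$ on $a$ of the $e$'s, on $i-a$ of the $f$'s and on $j-a$ of the $g$'s, and is $-1$ on the other basis elements. Its values on $s_{1}$ and $s_{2}$ are $2i-m$ and $2j-n$, so $\fu|_{N}=\ft_{i,j}$.

Let $\gamma$ be an embedded loop in the union of the spheres that passes once through each of the first two necks. It generates both $\pi_{1}(N)$ and $\pi_{1}(X)$. A generic push-off $\gamma'$ misses the spheres, and we take $N$ thin enough to miss $\gamma'$. Homotopic links in a 4--manifold are isotopic, so $\gamma\sqcup\gamma'$ is isotopic to $S^{1}\times\{\text{two points}\}$. Removing tubular neighborhoods of both loops from $-X$ therefore leaves
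\[
\bigl([0,1]\times S^{1}\times S^{2}\bigr)\#(m+n-2)\mCP .
\]
The manifold $Y$ cuts this into a cobordism $V$ from $S^{1}\times S^{2}$ to $Y$ and a cobordism $C$ from $Y$ to $S^{1}\times S^{2}$. Here $C$ is $-N$ with a neighborhood $S^{1}\times B^{3}$ of $\gamma$ removed. Restricting $\fu$, we obtain maps
\[
\HH_{1/2}\xrightarrow{\ F_{V}\ }HF^{+}(Y,\fs_{i,j})\xrightarrow{\ F_{C}\ }\HH_{1/2}.
\]
For each end of $C$, inclusion induces an isomorphism from $H_{1}/\Tors$ to $H_{1}(C)\cong\ZZ$. Hence $F_{C}$ commutes with $\zeta$. Moreover $H^{1}(C)\to H^{1}(Y)$ is onto, so by Mayer--Vietoris a $\Spc$ structure on $V\cup C$ is determined by its two restrictions. Now (B) gives
\[
F_{C}F_{V}=\mathrm{id}.
\]
Since $\chi(C)=2$ and $\sigma(C)=-2$, equation \eqref{square} shows that $F_{C}$ has degree
\[
\tfrac14\bigl(-4d(i,j)-4+6\bigr)=\tfrac12-d(i,j).
\]

Let $D\subset HF^{+}(Y,\fs_{i,j})$ be the image of $\pi$. It is preserved by $\zeta$ and contains $F_{V}(\HH_{1/2})$. As $F_{V}$ is injective, (D) shows that $D$ and $F_{V}(\HH_{1/2})$ agree in all large degrees. Since $UD=D$, they are equal. Thus $F_{C}|_{D}$ is an isomorphism, which identifies $D$ with $\HH_{d(i,j)}$. The submodule $\ker F_{C}$ is a $\zeta$--invariant complement to $D$, so it is isomorphic to $\red(Y,\fs_{i,j})$.
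\end{proof}

\subsection{The reduced part}\label{reduced}
For $M$ with $b_{1}(M)=1$, define
\[
\EE(M)=\ker\zeta/\operatorname{im}\zeta,\qquad\text{where }\zeta\colon HF^{+}(M)\to HF^{+}(M).
\]
It splits according to $\Spc$ structures and degrees. The summands $\HH_{d}$ contribute nothing to it.

The plumbing $N_{m,n}$ is built from the disk bundle of Euler number $n$ by attaching a 1--handle, and then a 2--handle along a knot $K$ in the resulting boundary $Z=L\#S^{1}\times S^{2}$. Here $L$ is the boundary of the disk bundle. Raising the framing of $K$ by one gives $N_{m+1,n}$. Let $W$ be the cobordism from $Y_{m,n}$ to $Y_{m+1,n}$ given by a $(-1)$--framed meridian of $K$.

\begin{lemma}\label{step}
For admissible $(m,n)$, the map $F_{W}=\sum_{\fu}F_{W,\fu}$ induces a surjection $\red(Y_{m,n})\to\red(Y_{m+1,n})$ and an isomorphism $\EE(Y_{m,n})\to\EE(Y_{m+1,n})$.
\end{lemma}

\begin{proof}
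Attaching the 2--handle along $K$ raises the signature from $1$ to $2$, so the cobordism from $Z$ to $Y_{m,n}$ has $b_{2}^{+}>0$. By (E), the map $\pi$ is onto for $Z$. Hence this cobordism induces zero on $HF^{+}$ by (A), and the triangle (C) becomes
\[
0\longrightarrow HF^{+}(Y_{m,n})\xrightarrow{\ F_{W}\ }HF^{+}(Y_{m+1,n})\longrightarrow HF^{+}(Z)\longrightarrow0 .
\]
A loop in $Z\setminus K$ running once over the 1--handle generates $H_{1}/\Tors$ in all three manifolds, so the maps commute with $\zeta$. By (E), we have $\red(Z)=0$ and $\EE(Z)=0$. Taking cokernels of a large power of $U$ gives the first claim, and taking homology with respect to $\zeta$ gives the second.
\end{proof}

Exchanging the two spheres gives the same statement for raising $n$.

\begin{lemma}\label{base}
For admissible $(m,n)$, the manifold $Y_{m,n}$ is a torus bundle. Moreover, $Y_{1,5}\cong S^{3}_{0}(4_{1})$ and $Y_{2,3}\cong\pm Y_{1,6}$.
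\end{lemma}

\begin{proof}
The boundary of a cyclic plumbing is a torus bundle \cite[Section 6]{Neu}. In our case the monodromy is, up to sign,
\[
A_{m,n}=\begin{pmatrix}m&-1\\1&0\end{pmatrix}\begin{pmatrix}n&-1\\1&0\end{pmatrix}=\begin{pmatrix}mn-1&-m\\n&-1\end{pmatrix}.
\]
The sign is positive, since $-A_{m,n}$ would give $|\Tors H_{1}|=mn$ instead of $mn-4$. The bundle $S^{3}_{0}(4_{1})$ has monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.

If $A$ is this matrix or one of $A_{1,5}$, $A_{2,3}$, $A_{1,6}$, then $v=(1,1)^{T}$ and $Av$ form a basis of $\ZZ^{2}$. In that basis $A$ is a companion matrix, which is determined by the trace. The four traces are $3,3,4,4$, so both diffeomorphisms exist up to orientation. The first can be chosen to preserve orientation, because $4_{1}$ is amphichiral.
\end{proof}

\begin{corollary}\label{bound}
If $m,n\geq4$, then $\dim\red(Y_{m,n})\leq1$.
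\end{corollary}

\begin{proof}
By Lemmas \ref{step} and \ref{base}, together with (D) and (E),
\[
\dim\red(Y_{m,n})\leq\dim\red(Y_{2,3})=\dim\red(Y_{1,6})\leq\dim\red(Y_{1,5})=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{locate}
For admissible $(m,n)$, the group $\EE(Y_{m,n})$ is one-dimensional. It lies in the $\Spc$ structure $\fs_{*}$ and in degree $\frac14(m+n)-2$.
\end{proposition}

\begin{proof}
Any two admissible pairs can be raised to a common one, so by Lemma \ref{step} all the groups $\EE(Y_{m,n})$ are isomorphic. For $m,n\geq4$ their dimension is at most one, by Lemma \ref{list}, Proposition \ref{split} and Corollary \ref{bound}. By (E), the group $HF^{+}(Y_{1,5})$ has dimensions $1,2,0$ in degrees $\frac12,-\frac12,-\frac32$, so $\EE(Y_{1,5})$ is nonzero in degree $-\frac12$. Thus all the groups are one-dimensional. The proposition holds for $Y_{1,5}$, which has only one torsion $\Spc$ structure. Since $\fs_{*}$ is unchanged by exchanging the spheres, it remains to show that the proposition holds for $(m,n)$ if and only if it holds for $(m+1,n)$.

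Each $F_{W,\fu}$ induces a map between the two groups $\EE\cong\FF$, and the sum of these maps is nonzero. By (A), conjugate $\Spc$ structures induce the same map and cancel in the sum. Hence some self-conjugate $\fu$, that is, one with $c_{1}(\fu)=0$, induces an isomorphism. Blowing down the meridian gives
\[
N_{m,n}\cup W\cong N_{m+1,n}\#\mCP,\qquad s_{1}=s_{1}'+e,\quad s_{2}=s_{2}',
\]
where $s_{1}',s_{2}'$ are the spheres of $N_{m+1,n}$ and $e$ is the exceptional class. So $\sigma(W)=-1$ and $\chi(W)=1$, and $F_{W,\fu}$ has degree $\frac14$, as required. We finish by showing that if $\fu$ restricts to $\fs_{*}$ on one end, then it does so on both.

The class $s_{1}-s_{2}$ pairs with $s_{1}',s_{2}',e$ to give $m-1$, $2-n$, $-1$. Its Poincar\'e dual is therefore the Chern class of a $\Spc$ structure on $N_{m,n}\cup W$, which agrees with $\ft_{m-1,1}$ on $N_{m,n}$ and with $\ft_{m,1}$ on the summand $N_{m+1,n}$. Let $\fu_{*}$ be its restriction to $W$. Then $\fu_{*}$ restricts to $\fs_{*}$ on both ends, and $c_{1}(\fu_{*})=0$ because $s_{1}-s_{2}$ is represented away from $W$. In particular $2(\fu-\fu_{*})=0$.

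Suppose that $\fu$ and $\fu_{*}$ agree on an end $M$. Then $\fu-\fu_{*}$ lies in the kernel of $H^{2}(W)\to H^{2}(M)$. This kernel is a quotient of $H^{2}(W,M)\cong\ZZ$, and it is infinite because $\sigma(W)\neq0$. It is therefore torsion-free, and $\fu=\fu_{*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{list}, the theorem lists all torsion $\Spc$ structures, and $\fs_{*}$ occurs only in its first line. Proposition \ref{split} gives the towers, their gradings and the action of $\zeta$, since substitution shows that $d(0,k)=d_{1}(m,k+1)$ and $d(l,0)=d_{1}(n,l+1)$. By Corollary \ref{bound}, the remaining summand $\red(Y)$ has dimension at most one, so $\zeta$ vanishes on it and $\red(Y)\cong\EE(Y)$. By Proposition \ref{locate} and \eqref{star}, this is one copy of $\FF$, in the $\Spc$ structure $\fs_{m-1,1}$ and in degree $\frac14(m+n)-2=d(m-1,1)-1$.
\end{proof}

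\end{document}
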